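# Non-Hermitian 't Hooft–Polyakov monopoles with real energy beyond the BPS limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The monopoles of the non-Hermitian $SU(2)$ gauge theory with two adjoint scalars have been constructed only in a scaling limit in which every Higgs mass vanishes. We prove that a smooth monopole with real energy exists at finite coupling throughout the physical region, including the part where its scalar fields are purely imaginary. We bound its mass from both sides and compute the leading correction to the BPS value. We also prove that real energy does not imply stability: in part of the physical region the monopole has an exponentially growing mode.

## 1 Introduction

Non-Hermitian field theories with an antilinear symmetry can have real particle masses, which makes them candidates for extending the Standard Model. The Goldstone theorem and the Higgs mechanism have been carried over to such theories [1, 2, 3]. Fring and Taira [4, 5] found 't Hooft–Polyakov monopoles [6] in a non-Hermitian $SU(2)$ gauge theory. Taira [7] compared the region where the monopole mass is real with the physical regions of the Higgs and gauge particles, and explained why a purely imaginary monopole can have real energy.

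These monopoles solve the field equations only in a fourfold Bogomolny–Prasad–Sommerfield (BPS) limit [8], where the Higgs masses vanish. Their existence at non-zero Higgs masses was left open. Moreover, the energy bound of [4, 7] rests on two assumed inequalities. The obstacle in both cases is a ghost field, which makes the energy unbounded below.

The closest results at finite coupling that we know of concern global vortices in a related scalar model. These were constructed numerically in [9]. Battye, Cotterill and Millington [10, 11] gave semi-analytic and numerical evidence that they can be unstable when the vacuum is stable, and raised the same possibility for monopoles.

To state our results, let $z=|\mu^2/m_2^2|$ measure the non-Hermitian coupling. Let $m_g$ be the gauge mass, let $m\equiv m_0$ and $m_\pm$ be the Higgs masses, and put $M^2=m_+^2m_-^2/m^2$. The *physical region* is where $m_g^2$, $m^2$ and $m_\pm^2$ are all positive. The BPS mass is $E_{\rm BPS}=4\pi m_g/e^2$. (We normalise the energy canonically, which gives half the value quoted in [7].) We prove four statements.

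1. **Existence.** Suppose that $m^2,m_\pm^2>0$. A smooth, bounded, spherically symmetric monopole of unit charge with absolutely convergent energy exists if and only if $m_g^2>0$. The monopole we construct has real energy $E$. For $z>1$ its scalar fields are purely imaginary.

2. **Energy bounds.** $E$ is bounded on both sides in terms of the Hermitian monopole mass, by (2.19) and (2.20). For $z<1$, every real static solution of charge $n$ with absolutely convergent energy obeys $E\ge|n|E_{\rm BPS}$, with no symmetry assumed. For $z>1$ the corresponding bound holds under an explicit condition on the amplitude.

3. **Correction to the BPS mass.** In the fourfold scaling limit,
$$
\frac{E}{E_{\rm BPS}}=1+\frac{M(M+m)}{2m_g\,(m_++m_-)}+O\big((M/m_g)^{5/4}\big). \tag{1.1}
$$

4. **Instability.** Fix $M>2m_g$. For every $m\in(0,m_g)$ outside a set with no accumulation point in that interval, and for all sufficiently small $z>0$, the monopole is linearly unstable. The growth rate is of order $z^2$, and these parameters lie in the physical region.

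Several of our tools come from earlier work. The Hermitian monopole was obtained by minimisation in [12]. Eliminating a field of the wrong sign before minimising is the idea behind the existence proof for dyons [13]. The maximum principle in section 2.2 is analogous to one for fourth-order equations whose linearisation has real exponents [14]. Statement 4 uses the golden rule for modes of opposite energy sign [15], whose non-vanishing condition we prove rather than assume.

## 2 Methods

After the Dyson map, the Lagrangian of [7] is
$$
\mathcal L=\tfrac12(D\phi_1)^2-\tfrac12(D\phi_2)^2-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}-V, \tag{2.1}
$$
$$
V=-\tfrac12c_1m_1^2\phi_1^2+\tfrac12c_2m_2^2\phi_2^2+c_3\mu^2\phi_1\cdot\phi_2+\tfrac{g}{16}(\phi_1^2)^2 .
$$
Here $\phi_1,\phi_2$ are isovectors, $D_\mu\phi=\partial_\mu\phi+eA_\mu\times\phi$ and $c_i=\pm1$. We take $e>0$ and $g,m_2\ne0$. Products of fields involve no complex conjugation. The Dyson map acts as the substitution $\phi_2\to-ic_3\phi_2$, so every solution of (2.1) gives a solution of the original non-Hermitian theory with the same energy.

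Changing $c_3$ amounts to $\phi_2\to-\phi_2$, so we may assume $c_3\mu^2=-c_2m_2^2z$. After subtracting the vacuum energy,
$$
V=\tfrac12c_2m_2^2(\phi_2-z\phi_1)^2+\tfrac g{16}(\phi_1^2-R^2)^2,\qquad R^2=\tfrac4g\left(c_1m_1^2+c_2m_2^2z^2\right).
$$

### 2.1 Higgs and gauge masses

For $z\ne1$ define
$$
\Phi=\frac{\phi_1-z\phi_2}{\sqrt{1-z^2}},\qquad \chi=\frac{\phi_2-z\phi_1}{\sqrt{1-z^2}},\qquad \varphi=\Phi+z\chi=\sqrt{1-z^2}\,\phi_1 . \tag{2.2}
$$
This transformation is real for $z<1$ and imaginary for $z>1$. In both cases
$$
\mathcal L=\tfrac12(D\Phi)^2-\tfrac12(D\chi)^2+\tfrac12m^2\chi^2-W(\varphi)-\tfrac14F^2,\qquad W=\frac{M^2}{8v^2}(\varphi^2-v^2)^2, \tag{2.3}
$$
where
$$
v^2=(1-z^2)R^2,\qquad m^2=-c_2m_2^2(1-z^2),\qquad M^2=\frac{gv^2}{2(1-z^2)^2}.
$$

In the vacuum, $\chi=0$ and $\Phi^2=v^2$. Hence $m_g^2=e^2v^2$, and the components of $\chi$ orthogonal to $\Phi$ have mass $m$. The components of $(\Phi,\chi)$ along the vacuum direction have the squared-mass matrix
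$$
\mathcal M=\begin{pmatrix}M^2&zM^2\\-zM^2&m^2-z^2M^2\end{pmatrix},\qquad \det\mathcal M=m^2M^2, \tag{2.4}
$$
with eigenvalues $m_\pm^2$. These masses agree with those of [7].

When $\det\mathcal M>0$, both eigenvalues are positive exactly when $\operatorname{tr}\mathcal M\ge2\sqrt{\det\mathcal M}$. The physical region is therefore
$$
v^2,\ m^2,\ M^2>0,\qquad |m-M|\ge zM. \tag{2.5}
$$
For $z>0$, equality gives the standard exceptional points. The value $z=1$ is excluded because $m=0$ there.

We work in a larger set, in which $v^2,m^2,M^2>0$ and one of the following holds:
$$
\text{(a)}\quad z<1;\qquad\qquad\text{(b)}\quad z>1\ \text{ and }\ m\ge(1+z)M. \tag{2.6}
$$
We look for real $A,\Phi,\chi$. Unless stated otherwise, fields are measured in units of $v$, masses in units of $m_g$ and energies in units of $v/e$. This sets $e=v=1$ and $E_{\rm BPS}=4\pi$.

### 2.2 't Hooft–Polyakov monopole at finite coupling

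Take the Ansatz
$$
\Phi^a=f(r)\hat x^a,\qquad\chi^a=k(r)\hat x^a,\qquad A_i^a=\epsilon_{aij}\hat x^j\,\frac{1-u(r)}{r},\qquad A_0=0, \tag{2.7}
$$
and write $\varphi=f+zk$ also for the profile of $\varphi$. The energy is $E=4\pi\mathcal E$, with
$$
\mathcal E=\int_0^\infty\!\Big[u'^2+\frac{(1-u^2)^2}{2r^2}+\frac{r^2}2(f'^2-k'^2)+u^2(f^2-k^2)-\frac{m^2r^2}2k^2+r^2W(\varphi)\Big]dr. \tag{2.8}
$$
With $L=-\partial_r^2-\frac2r\partial_r+\frac{2u^2}{r^2}$, the field equations become
$$
u''=\frac{u(u^2-1)}{r^2}+(f^2-k^2)u,\qquad Lf=-W'(\varphi),\qquad (L+m^2)k=zW'(\varphi). \tag{2.9}
$$

We will maximise $\mathcal E$ over $k$ at fixed $u$ and $h=f+\sigma k$, and then minimise over $u$ and $h$. To make $\mathcal E$ concave in $k$, we choose $\sigma$ and replace $W$ by a function $U$ as follows.

- In case (a), take $\sigma=z$ and $U=W$.
- In case (b), take $\sigma=0$, with $U(s)=W(s)$ for $|s|\le1$ and $U(s)=\frac12M^2(|s|-1)^2$ for $|s|\ge1$.

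Note that $W'(s)^2=2M^2s^2W(s)$. In case (b), $U$ is $C^2$ and satisfies
$$
|U''|\le M^2,\qquad U'^2\le2M^2U. \tag{2.10}
$$
In both cases $m_*^2:=m^2-(z-\sigma)^2M^2$ is positive.

Introduce the notation
$$
(q_1,q_2)=\int_0^\infty r^2q_1q_2\,dr,\qquad\|q\|^2=(q,q),\qquad\langle q_1,q_2\rangle_u=\int_0^\infty(r^2q_1'q_2'+2u^2q_1q_2)\,dr,
$$
and the Hermitian functional
$$
\mathcal E_H(u,h)=\int_0^\infty\Big[u'^2+\frac{(1-u^2)^2}{2r^2}+r^2U(h)\Big]dr+\tfrac12\langle h,h\rangle_u .
$$
With $U$ in place of $W$, the energy (2.8) equals
$$
\begin{aligned}
\mathcal F(u,h,k)={}&\mathcal E_H(u,h)-\sigma\langle h,k\rangle_u-\tfrac12(1-\sigma^2)\langle k,k\rangle_u-\tfrac12m^2\|k\|^2\\
&+\int_0^\infty r^2\big[U(h+(z-\sigma)k)-U(h)\big]dr .
\end{aligned} \tag{2.11}
$$

*Function spaces.* Let $\mathcal Y$ be the Hilbert space with squared norm $\|k'\|^2+\|k\|^2$. It is the radial part of $H^1(\mathbb R^3)$, so $C_c^\infty(0,\infty)$ is dense in it. Its elements satisfy $|k(r)|\le r^{-1/2}\|k'\|$ and Hardy's inequality $\int k^2dr\le4\|k'\|^2$.

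Let $\mathcal X$ be the set of locally $H^1$ pairs $(u,h)$ with $\mathcal E_H<\infty$, $u(0)=1$ and $h(\infty)=1$. If $\mathcal E_H\le K$, the Cauchy–Schwarz inequality gives $|h-1|\le\sqrt{2K/r}$. For $r\ge8K$ we then have $h\ge\frac12$, so that $u^2h^2\ge u^2/4$ and $U(h)\ge M^2(h-1)^2/4$. Together with $\int u'^2dr\le K$, this gives
$$
|h-1|\le Cr^{-1/2},\qquad \|u\|_{H^1(0,\infty)}\le C,\qquad\|h-1\|^2\le C+\frac4{M^2}\int r^2U(h)\,dr, \tag{2.12}
$$
where $C$ depends only on $K$. In particular, $u$ is bounded and $h-1\in\mathcal Y$.

*The saddle point.* For $(u,h)\in\mathcal X$, the function $k\mapsto\mathcal F$ is continuous on $\mathcal Y$. The last term of (2.11) vanishes in case (a) and is controlled by (2.10) in case (b). Hence
$$
\frac{d^2}{ds^2}\mathcal F(u,h,k+sq)\le-(1-\sigma^2)\|q'\|^2-m_*^2\|q\|^2. \tag{2.13}
$$
There is thus a unique maximiser, and
$$
J(u,h):=\max_{k\in\mathcal Y}\mathcal F(u,h,k)\ge\mathcal F(u,h,0)=\mathcal E_H(u,h). \tag{2.14}
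$$

Let $(u_j,h_j)$ be a minimising sequence for $J$. By (2.12) and (2.14), a subsequence of $(u_j,h_j-1)$ converges weakly in $H^1\times\mathcal Y$ and locally uniformly on $(0,\infty)$. Weak lower semicontinuity of norms and Fatou's lemma show that the limit $(u,h)$ lies in $\mathcal X$, with $\mathcal E_H(u,h)\le\liminf\mathcal E_H(u_j,h_j)$.

For fixed $k\in C_c^\infty(0,\infty)$, all other terms of (2.11) converge. Thus $\mathcal F(u,h,k)\le\inf J$ for these $k$, and by density for all $k\in\mathcal Y$. So $x_0=(u,h)$ minimises $J$. Let $k$ be the corresponding maximiser.

To see that $(x_0,k)$ is a critical point, let $x_s=x_0+s\,\delta x$ with $\delta x\in C_c^\infty(0,\infty)^2$, and let $k_s$ be the maximiser at $x_s$. The derivative $\partial_k\mathcal F(x_s,k)$ is $O(s)$ in the dual of $\mathcal Y$. By (2.13), $k_s-k=O(s)$ in $\mathcal Y$. Therefore
$$
0\le J(x_s)-J(x_0)\le\mathcal F(x_s,k_s)-\mathcal F(x_0,k_s)=s\,\partial_x\mathcal F(x_0,k)\,\delta x+o(s).
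$$
Since $s$ can have either sign, $\partial_x\mathcal F=0$. Hence $(u,f,k)$ solves (2.9) on $(0,\infty)$ with $U$ in place of $W$, and it tends to $(0,1,0)$ at infinity.

*Regularity at the origin.* Hardy's inequalities for $f-1$, $k$ and $1-u$ show that the fields $\Psi=(A,\Phi,\chi)$ belong to $H^1_{\rm loc}(\mathbb R^3)$. The Ansatz satisfies $\partial_iA_i=0$. Away from the origin the field equations therefore take the form
$$
\Delta\Psi=N(\Psi,\nabla\Psi),\qquad|N|\le C\big(1+|\Psi||\nabla\Psi|+|\Psi|^3\big). \tag{2.15}
$$
By the Sobolev inequality, $N\in L^{3/2}_{\rm loc}\subset H^{-1}_{\rm loc}$. A point has zero $H^1$ capacity in $\mathbb R^3$, so (2.15) holds weakly across the origin. Elliptic estimates give successively $\Psi\in W^{2,3/2}_{\rm loc}\subset W^{1,3}_{\rm loc}$, then $\Psi\in W^{2,q}_{\rm loc}$ for all $q<3$, and then $\Psi\in C^{1,\alpha}_{\rm loc}$. Continuity forces $f(0)=k(0)=0$.

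*Removing the modification.* In case (b) we must show that $|\varphi|\le1$. Put
$$
p=f-k,\qquad\beta=\frac{m^2}{1+z},\qquad P(s)=s-\frac{(1+z)^2}{m^2}U'(s).
$$
Since $\varphi-p=(1+z)k$, the two scalar equations become
$$
Lp=\beta\,[P(\varphi)-p],\qquad L\varphi=z\beta\,[p-P(\varphi)]-(1+z)U'(\varphi). \tag{2.16}
$$
The function $P$ is odd, with $P(1)=1$. It is non-decreasing precisely when $m\ge(1+z)M$, which is the condition for real Higgs masses when $z>1$.

Both $p$ and $\varphi$ vanish at the origin and tend to $1$ at infinity. Suppose that $s_0=\sup|\varphi|>1$. If $\sup|p|>P(s_0)\ge1$, then $|p|$ has an interior maximum. There $\operatorname{sgn}(p)Lp\ge0$, while the first equation of (2.16) makes this quantity negative. So $|p|\le P(s_0)$ everywhere. At an interior point where $|\varphi|=s_0$, the second equation now gives
$$
0\le\operatorname{sgn}(\varphi)L\varphi\le-(1+z)U'(s_0)<0,
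$$
a contradiction.

Hence $U=W$ on the range of $\varphi$, and the profiles solve (2.9) itself. The nonlinearity in (2.15) is then polynomial, so the fields are smooth. We have constructed a monopole of unit charge for all parameters in (2.6), with the real energy
$$
\mathcal E=\min_{\mathcal X}\,\max_{\mathcal Y}\,\mathcal F. \tag{2.17}
$$
Below, "the monopole" means any solution obtained in this way.

### 2.3 The energy bounds

Bogomolny's rearrangement [8] gives, on $\mathcal X$,
$$
\mathcal E_H=1+\int_0^\infty\Big[(u'+uh)^2+\frac12\Big(rh'-\frac{1-u^2}r\Big)^2+r^2U(h)\Big]dr. \tag{2.18}
$$
The boundary term $h(1-u^2)$ vanishes at the origin because $h=O(r^{-1/2})$ and $1-u=o(r^{1/2})$.

Let $\mathcal E_0(M)=\inf_{\mathcal X}\mathcal E_H$ be the mass of the Hermitian monopole with Higgs mass $M$. Replacing $u$ and $h$ by $\min(|u|,1)$ and $\min(|h|,1)$ does not increase $\mathcal E_H$. Thus $\mathcal E_0$ is the same for $U$ and $W$, and section 2.2 with $z=0$ provides a smooth minimiser with $0\le u_0,h_0\le1$. Neither profile vanishes for $r>0$, since a zero would be a double zero of a non-trivial solution of a linear second-order equation.

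The minimiser satisfies $\langle h_0,k\rangle_{u_0}=-(W'(h_0),k)$. Inserting this in (2.11) and using (2.10) gives
$$
\mathcal F(u_0,h_0,k)\le\mathcal E_0+z\,(W'(h_0),k)-\tfrac12m_*^2\|k\|^2\le\mathcal E_0+\frac{z^2M^2}{m_*^2}\int r^2W(h_0)\,dr .
$$
By (2.18), the last integral is at most $\mathcal E_0-1$. Together with (2.14), this proves
$$
\mathcal E_0(M)\le\mathcal E\le\mathcal E_0(M)+\frac{z^2M^2}{m_*^2}\big[\mathcal E_0(M)-1\big]. \tag{2.19}
$$
In case (b) we have $\sigma=0$, so the same estimate gives $J\le\mathcal E_H+(z^2M^2/m_*^2)\int r^2U(h)\,dr$ on all of $\mathcal X$. The right-hand side is the Hermitian functional with $M$ replaced by $Mm/m_*$. Therefore
$$
\mathcal E_0(M)\le\mathcal E\le\mathcal E_0(Mm/m_*)\qquad\text{in case (b)}. \tag{2.20}
$$

We now drop spherical symmetry. No lower bound holds for arbitrary configurations, since rapid oscillations of $\chi$ make the energy arbitrarily negative. A bound does hold for solutions.

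Consider a smooth real static solution of (2.3) with $A_0=0$ and magnetic field $B$. Suppose that $B$, $D\Phi$, $D\chi$, $\chi$ and $\varphi^2-1$ are square integrable. Its charge is given by $4\pi n=\int B\cdot D\varphi\,d^3x$. The Bianchi identity gives $\int B\cdot D\chi=0$, so also $4\pi n=\int B\cdot D\Phi$. Here and below, integration by parts against $\chi$ is justified by a cutoff at radius $r_1$, whose error is $O(1/r_1)$.

The scalar equations are $D_iD_i\Phi=\nabla W$ and $(-D_iD_i+m^2)\chi=z\nabla W$. Eliminating $\nabla W$ gives
$$
D_iD_i\big[z\varphi+(1-z^2)\chi\big]=m^2\chi .
$$
Multiplying by $\chi$ and integrating, we find
$$
-z\int D\varphi\cdot D\chi=\int\big[(1-z^2)|D\chi|^2+m^2\chi^2\big].
$$
Substituting $\Phi=\varphi-z\chi$ in the energy then gives the identity
$$
E=\int\Big[\tfrac12|B|^2+\tfrac12|D\varphi|^2+W+\tfrac12(1-z^2)|D\chi|^2+\tfrac12m^2\chi^2\Big]d^3x. \tag{2.21}
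$$
For $z<1$ every term is non-negative, and the first two give $E\ge4\pi|n|$.

For $z>1$, assume in addition that $|\varphi|\le m/(zM)$. The monopole satisfies this, since $|\varphi|\le1$. Put $I=\int(|D\chi|^2+m^2\chi^2)$. The equation for $\chi$ gives $I=z\int\nabla W\cdot\chi$, so that $I\le(z/m)^2\int|\nabla W|^2$. Since $|\nabla W|^2=2M^2\varphi^2W$,
$$
E\ge\int\Big[\tfrac12|B|^2+\tfrac12|D\Phi|^2+\Big(1-\frac{z^2M^2\varphi^2}{m^2}\Big)W\Big]d^3x\ge4\pi|n|. \tag{2.22}
$$
This completes the proof of statement 2.

### 2.4 Correction to the fourfold BPS scaling limit

The limit of [4, 7] sends $g,m_1^2,m_2^2,\mu^2$ to zero at fixed ratios. In our variables, $M\to0$ with $z$ and $m/M$ fixed. In this subsection $C$ depends only on $z$ and $m/M$.

For $(u,h)\in\mathcal X$ and $k\in\mathcal Y$, define
$$
\rho=\int_r^\infty\frac{u(s)^2}{s^2}\,ds,\qquad f=1-\frac1r+\rho+\delta,\qquad\xi=\delta+zk-\frac1r .
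$$
Then $\varphi-1=\xi+\rho$ and $rf'-(1-u^2)/r=r\delta'$. Also $r\rho\le\min\big(\sup u^2,\ r^{-1}\int u^2\big)$, so $\|\rho\|$ is bounded in terms of $\|u\|_{H^1}$. The rearrangement (2.18), applied to $(u,f)$, gives
$$
\mathcal F-1=Q(\delta,k)+\int\big[(u'+uf)^2-u^2k^2\big]dr+\int r^2\big[U(\varphi)-\tfrac12M^2\xi^2\big]dr, \tag{2.23}
$$
where
$$
Q=\tfrac12\big(\|\delta'\|^2-\|k'\|^2-m^2\|k\|^2+M^2\|\xi\|^2\big).
$$

The critical point of $Q$ is explicit. By the Cayley–Hamilton theorem, the real matrix
$$
S=\frac{\mathcal M+mM}{\sqrt{(m+M)^2-z^2M^2}}
$$
satisfies $S^2=\mathcal M$. Its determinant is $mM$ and its trace is $m_++m_-=\sqrt{(m+M)^2-z^2M^2}$, so its eigenvalues have positive real parts. Put
$$
\begin{pmatrix}s_1\\s_2\end{pmatrix}=e^{-rS}\begin{pmatrix}1\\0\end{pmatrix},\qquad\tilde\delta=\frac{1-s_1}r,\qquad\tilde k=-\frac{s_2}r,\qquad\tilde\xi=-\frac{s_1+zs_2}r .
$$
In these variables the Euler–Lagrange equations of $Q$ read $s''=\mathcal Ms$, so they hold. Integration by parts gives $Q(\tilde\delta,\tilde k)=\frac12S_{11}$. For $q_1,q_2\in\mathcal Y$ it follows that
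$$
Q(\tilde\delta+q_1,\tilde k+q_2)=\tfrac12S_{11}+\tfrac12\big(\|q_1'\|^2-\|q_2'\|^2-m^2\|q_2\|^2+M^2\|q_1+zq_2\|^2\big). \tag{2.24}
$$
By scaling, $|\tilde\delta|+|\tilde k|\le C\min(M,1/r)$ and $\|\tilde k\|+\|\tilde\xi\|\le CM^{-1/2}$.

*Upper bound.* Take $u=r/\sinh r$, for which $\rho=\coth r-1$, and take $h=\coth r-1/r+\tilde\delta+\sigma\tilde k$. For arbitrary $k=\tilde k+q$ we have $\delta=\tilde\delta-\sigma q$. The three terms of (2.23) are bounded as follows.

- By (2.24), $Q\le\frac12S_{11}-\frac12m_*^2\|q\|^2$.
- Since $u'+uf=u\delta$ and $\delta^2-k^2\le(\delta+\sigma k)^2/(1-\sigma^2)$, the first integral is at most $CM^2$.
- In case (b), $U(\varphi)\le\frac12M^2(\xi+\rho)^2$ with $\xi=\tilde\xi+zq$. In case (a), $\xi=\tilde\xi$ and $|\varphi|=|h|\le1+CM$, so the same inequality holds with an extra factor $1+CM$. In either case the second integral is at most $CM^{3/2}+CM^2\|q\|$.

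Maximising over $\|q\|$ gives $\mathcal E\le1+\frac12S_{11}+CM^{3/2}$.

*Lower bound.* Let $(u,h)$ be the minimiser and take $k=\tilde k$, so that $\mathcal E\ge\mathcal F(u,h,\tilde k)$. The upper bound and (2.14) give $\mathcal E_H\le1+CM$, and then (2.18) gives $\int r^2U(h)\,dr\le CM$. By (2.12), the function $\eta=\varphi-1=h-1+(z-\sigma)\tilde k$ satisfies
$$
|\eta|\le Cr^{-1/2},\qquad\|\eta\|^2\le C/M .
$$
Splitting the integral at $r=M^{-1/2}$ yields $\int r^2|\eta|^3dr\le CM^{-3/4}$.

Now $Q\ge\frac12S_{11}$ by (2.24), and the first integral in (2.23) is at least $-CM^2$. In both cases $U(\varphi)\ge\frac12M^2(\eta^2-|\eta|^3)$. Since $\xi=\eta-\rho$, the second integral is at least $-CM^{3/2}-CM^{5/4}$. Hence
$$
\mathcal E=1+\tfrac12S_{11}+O(M^{5/4}),\qquad S_{11}=\frac{M(M+m)}{m_++m_-},
$$
which is (1.1). At $z=0$ the correction is $M/2$, in agreement with the Hermitian expansion [16, 17].

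## 3 Results and Discussion

We now compare the physical regions of the monopole and the particles, and then study fluctuations around the monopole. We will use Levinson's theorem [18, ch. 3] in the following form. If a constant matrix $T$ has distinct eigenvalues $\lambda_i$ with eigenvectors $v_i$, and $T_1\in L^1(1,\infty)$, then $x'=(T+T_1(r))x$ has a basis of solutions $e^{\lambda_ir}(v_i+o(1))$.

### 3.1 Physical regions and the complex monopole

Section 2.2 proves the existence part of statement 1. For the converse we restore units. Suppose that $m^2,m_\pm^2>0$. Then $M^2>0$ and $v^2\ne0$, so the only remaining case is $m_g^2<0$.

Consider bounded profiles, real or complex, that solve the radial equations with $u(0)=1$. Suppose that every term of the energy density of (2.3) is absolutely integrable. Then $rk$ and $r(\varphi^2-v^2)$ are square integrable, so $f^2-k^2-v^2\in L^1(1,\infty)$. The gauge equation becomes
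$$
u''=(m_g^2+q(r))\,u,\qquad q\in L^1(1,\infty).
$$
By Levinson's theorem, a non-zero solution and its derivative are asymptotic to non-zero combinations of $e^{\pm i|m_g|r}$. This contradicts $u'\in L^2$, and statement 1 follows. The coincidence of the monopole and gauge regions, observed in [7] in the BPS limit, therefore holds at all positive Higgs masses.

Case (b) is the part of region 3 of [7] in which the Higgs masses are real and positive. There (2.2) makes $\phi_1$ and $\phi_2$ purely imaginary. The solution is fixed by the antilinear symmetry $(A,\phi_1,\phi_2)\to(A^*,-\phi_1^*,-\phi_2^*)$, which is ordinary complex conjugation in the variables (2.2). By (2.20), its mass lies between two Hermitian monopole masses. In particular,
$$
1\le E/E_{\rm BPS}\le\mathcal E_0(\infty)
$$
throughout case (b), where $\mathcal E_0(\infty)\approx1.787$ according to [17].

Case (a) places no condition on $m/M$. The monopole therefore exists with real energy at the standard exceptional points and also between them, where $m_\pm^2$ are complex conjugates. The correction in (1.1) is analytic across these points.

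### 3.2 Complex frequencies around a monopole with real energy

We return to the units $e=v=1$, fix $M>2$ and $0<m<1$, and let $z\to0$. By (2.5), these parameters are physical once $z\le1-m/M$.

*The background.* For $M>2$ the Hermitian minimiser is unique, by convexity in the squared profiles, a device used in [19]. Given two minimisers, form the root mean squares of their profiles. The derivative terms of $\mathcal E_H$ are then at most their average. The remaining terms are a quadratic function of $(u^2,h^2)$ with Hessian determinant $M^2/4-1>0$, hence strictly convex. So the squared profiles coincide. Positivity of $(u_0,h_0)$ and the boundary values fix the signs.

By (2.14) and (2.19), the pairs $(u,h)$ of the monopoles form a minimising family for $\mathcal E_H$ as $z\to0$. They therefore converge weakly to $(u_0,h_0)$. The maximiser $k$ satisfies
$$
(1-z^2)\langle k,q\rangle_u+m^2(k,q)=-z\langle h,q\rangle_u\qquad(q\in\mathcal Y).
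$$
Thus $k/z$ is bounded in $\mathcal Y$ and converges weakly to the unique solution $k_1$ of
$$
\langle k_1,q\rangle_{u_0}+m^2(k_1,q)=-\langle h_0,q\rangle_{u_0}. \tag{3.1}
$$

The elliptic estimates for (2.15) are uniform in $z$. They also apply to $\chi/z$, which solves $(-D_iD_i+m^2)(\chi/z)=\nabla W$. Hence $(1-u)/r^2$, $h/r$ and $k/(zr)$ converge uniformly on bounded intervals. The tails are controlled uniformly by
$$
|u|\le C,\qquad|h-1|+|k/z|+\int_r^\infty|h-1|\,ds\le Cr^{-1/2}. \tag{3.2}
$$

*The fluctuation operator.* The Ansatz (2.7) remains consistent for time-dependent profiles. Perturb $(u,f,k)$ by $(a/\sqrt2,\ b/r,\ c/r)\,e^{-i\sqrt\zeta\,t}$. The linearised equations say that $(a,b,c)$ is an eigenvector, with eigenvalue $\zeta$, of
$$
-\partial_r^2+\begin{pmatrix}\frac{3u^2-1}{r^2}+f^2-k^2&\frac{\sqrt8\,uf}r&-\frac{\sqrt8\,uk}r\\[3pt]\frac{\sqrt8\,uf}r&\frac{2u^2}{r^2}+W''(h)&zW''(h)\\[3pt]\frac{\sqrt8\,uk}r&-zW''(h)&\frac{2u^2}{r^2}+m^2-z^2W''(h)\end{pmatrix} \tag{3.3}
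$$
on $L^2(0,\infty)^3$. The potential is $2/r^2$ plus a bounded matrix, and its lower $2\times2$ block tends to $\mathcal M$ at infinity. We diagonalise $\mathcal M$ by conjugating with the constant matrix $\left(\begin{smallmatrix}\cosh\theta&\sinh\theta\\\sinh\theta&\cosh\theta\end{smallmatrix}\right)$ acting on $(b,c)$, where
$$
\tanh2\theta=-\frac{2zM^2}{M^2-m^2+z^2M^2},\qquad\frac\theta z\to\theta_1=-\frac{M^2}{M^2-m^2}.
$$
Then (3.3) takes the form
$$
\begin{pmatrix}\mathsf A_z&z\,\mathsf C_z\\-z\,\mathsf C_z^T&\mathsf B_z\end{pmatrix}. \tag{3.4}
$$
Here $\mathsf A_z$ is self-adjoint on the first two components, $\mathsf B_z$ is self-adjoint on the third, and $\mathsf C_z$ is a real vector-valued function. With $w=\sqrt8\,u_0h_0/r$, their limits are
$$
\mathsf A_0=-\partial_r^2+\begin{pmatrix}\frac{3u_0^2-1}{r^2}+h_0^2&w\\w&\frac{2u_0^2}{r^2}+W''(h_0)\end{pmatrix},\qquad\mathsf B_0=-\partial_r^2+\frac{2u_0^2}{r^2}+m^2,
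$$
$$
\mathsf C_0=\Big(\theta_1w-\frac{\sqrt8\,u_0k_1}r,\ \ (1+\theta_1)\big[W''(h_0)-M^2\big]\Big)^T .
$$
The local convergence and (3.2) show that $\mathsf A_z-\mathsf A_0\to0$ in operator norm and $\mathsf C_z\to\mathsf C_0$ in $L^2$. They also show that the potential of $\mathsf B_z-m_-^2$ differs from that of $\mathsf B_0-m^2$ by a function tending to zero in $L^1\cap L^\infty$.

*Bound states of the Hermitian monopole.* The essential spectrum of $\mathsf A_0$ is $[1,\infty)$. At large $r$, its first diagonal potential is at most $1-1/(2r^2)$. The coefficient $1/2$ exceeds the Hardy constant $1/4$, so $\mathsf A_0$ has infinitely many eigenvalues $\omega_j^2\uparrow1$. The same tail produces the resonances of the BPS monopole [20].

For an eigenvalue $\omega^2\in(0,1)$, put
$$
\kappa=\sqrt{1-\omega^2},\qquad\kappa'=\sqrt{M^2-\omega^2},\qquad\tau=1+\kappa .
$$
Since $M>2$, we have $\tau<\kappa'$. By Levinson's theorem, the solutions decaying at infinity are spanned by a slow one, asymptotic to $(1,0)e^{-\kappa r}$, and a fast one, asymptotic to $(0,1)e^{-\kappa'r}$.

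The fast solution solves a Volterra equation on $(r,\infty)$ with kernels $\sinh(\kappa(s-r))/\kappa$ and $\sinh(\kappa'(s-r))/\kappa'$. It is therefore analytic in $\omega^2$ in a complex neighbourhood of $1$. It is regular at the origin exactly when its Wronskians with the two regular solutions vanish. If this happened for infinitely many $\omega_j^2$, it would happen identically, and the self-adjoint operator $\mathsf A_0$ would have non-real eigenvalues.

After discarding finitely many, we may thus assume that each $\omega_j^2$ is positive and simple. Its real normalised eigenfunction $\psi=(a,b)$ has $a\sim C_ae^{-\kappa r}$, and we choose the sign so that $C_a>0$.

Levinson's theorem also gives $u_0\sim C_ue^{-r}$ with $C_u>0$. The second row of the eigenvalue equation is $-b''+(\kappa'^2+q)b=-wa$, with $q\in L^1(1,\infty)$. Variation of constants then gives
$$
wa\sim\sqrt8\,C_uC_a\frac{e^{-\tau r}}r,\qquad b\sim-\frac{wa}{\kappa'^2-\tau^2}. \tag{3.5}
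$$

*Coupling to the ghost.* Let $y$ solve $\mathsf B_0y=\omega^2y$ with $y\sim r^2$ at the origin. Suppose first that $m<\omega$, so that $y$ is bounded. Using $(1+\theta_1)M^2=\theta_1m^2$ and the equation for $b$, we find
$$
\mathsf C_0^T\psi=m^2b-\frac{\sqrt8\,u_0(h_0+k_1)a}r+(1+\theta_1)(\omega^2-\mathsf B_0)b .
$$
The last term integrates to zero against $y$. Hence $\int(\mathsf C_0^T\psi)\,y\,dr=\Gamma(m)$, where
$$
\Gamma(m):=\int_0^\infty\Big[m^2b-\frac{\sqrt8\,u_0(h_0+k_1)a}r\Big]y\,dr. \tag{3.6}
$$

We show that $\Gamma$ is not identically zero by continuing (3.6) to larger $m$. The functions $u_0,h_0,a,b$ do not depend on $m$. By (3.1), $k_1\in\mathcal Y$ is analytic in $m^2>0$, so $|k_1|\le Cr^{-1/2}$ locally uniformly in $m$. The solution $y$ is entire in $m^2$ and satisfies, again locally uniformly,
$$
|y|\le Cr^2\exp\big(r\,|\mathrm{Re}\sqrt{m^2-\omega^2}|\big).
$$
By (3.5), $\Gamma$ is therefore analytic for $0<m^2<\omega^2+\tau^2$.

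Now let $s=\sqrt{m^2-\omega^2}$ increase to $\tau$. We have $y,y'>0$ and $y''\ge s^2y$, so $y(r)\ge y(1)\cosh s(r-1)$ for $r\ge1$. By (3.5), both terms in the bracket of (3.6) are negative at large $r$. Their sum is at most $-C^{-1}e^{-\tau r}/r$ there, uniformly in this limit. Hence $\Gamma\to-\infty$, and the zeros of $\Gamma$ are isolated.

Write $\Gamma_j$ for the function belonging to $\omega_j$. Let $\Sigma$ be the set of $m\in(0,1)$ such that $\Gamma_j(m)=0$ for every $j$ with $\omega_j>m$. Since $\omega_j\to1$, the set $\Sigma$ has no accumulation point in $(0,1)$.

*The complex eigenvalue.* Fix $m\notin\Sigma$, and choose $\omega=\omega_j>m$ with $\Gamma(m)\ne0$. For $\operatorname{Im}\zeta>0$, the kernel of $(\mathsf B_z-\zeta)^{-1}$ is
$$
G(r,r')=y(r_<)\,y_+(r_>)/\mathcal W .
$$
Here $y$ is the regular solution for $\mathsf B_z-\zeta$, $y_+\sim e^{i\ell r}$ is the Jost solution with $\ell=\sqrt{\zeta-m_-^2}$, and $\mathcal W=y'y_+-yy_+'$.

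As $(z,\zeta)\to(0,\omega^2)$, the Volterra equations for these solutions [21, ch. 12] show that they converge locally, with the uniform bounds
$$
|y|\le C\min(r^2,1)\,e^{r\operatorname{Im}\ell},\qquad|y_+|\le C\max(r^{-1},1)\,e^{-r\operatorname{Im}\ell}.
$$
The limiting Wronskian is non-zero, because $y$ is then real while $y_+$ and $y_+^*$ are independent. So $G$ is uniformly bounded and converges pointwise. Its limit has imaginary part $\ell\,y(r)y(r')/|\mathcal W|^2$, with $\ell=\sqrt{\omega^2-m^2}$.

By dominated convergence, the operator $\mathsf T_z(\zeta)=\mathsf C_z(\mathsf B_z-\zeta)^{-1}\mathsf C_z^T$ converges in Hilbert–Schmidt norm to a limit $\mathsf T$. The number $\gamma=\langle\psi|\mathsf T\psi\rangle$ satisfies
$$
\operatorname{Im}\gamma=\frac{\ell\,\Gamma(m)^2}{|\mathcal W|^2}>0. \tag{3.7}
$$

Eliminating the third component shows that $\zeta$ is an eigenvalue of (3.4) whenever $\mathsf A_z+z^2\mathsf T_z(\zeta)-\zeta$ has a kernel. The operator $\mathsf A_z$ has a simple real eigenvalue $\omega_z^2\to\omega^2$, with normalised eigenvector $\psi_z\to\psi$. On the orthogonal complement of $\psi_z$, the inverse of $\mathsf A_z-\zeta$ is uniformly bounded for $\zeta$ near $\omega^2$. Eliminating that complement by a Neumann series leaves the scalar equation
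$$
\zeta=\omega_z^2+z^2\langle\psi_z|\mathsf T_z(\zeta)\psi_z\rangle+O(z^4), \tag{3.8}
$$
whose right-hand side is analytic in $\zeta$.

The disc $|\zeta-\omega_z^2-z^2\gamma|\le\frac12z^2\operatorname{Im}\gamma$ lies in the upper half-plane. On it, the right-hand side of (3.8) equals $\omega_z^2+z^2\gamma+o(z^2)$ uniformly. For small $z>0$, Rouché's theorem gives a solution in the disc. The corresponding normalisable mode grows at the rate
$$
\operatorname{Im}\sqrt\zeta=z^2\left(\frac{\sqrt{\omega^2-m^2}\;\Gamma(m)^2}{2\omega\,|\mathcal W|^2}+o(1)\right)>0. \tag{3.9}
$$
This proves statement 4. Physically, a bound oscillation of the gauge field radiates ghost waves. These carry away negative energy, so the oscillation grows.

## 4 Conclusions

The monopole of the non-Hermitian $SU(2)$ theory exists with real energy throughout the physical region, without any scaling limit. This includes the purely imaginary monopole, for which the condition of real Higgs masses is exactly the condition that makes the maximum principle work. The mass obeys the bounds (2.19) and (2.20), and the BPS mass of [7] is the first term of the expansion (1.1). The assumed inequalities behind the earlier energy bound are replaced by (2.21) and (2.22).

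A real monopole energy and real particle masses do not guarantee real fluctuation frequencies. For $M>2m_g$ and weak non-Hermitian coupling, the monopole is unstable whenever the ghost is lighter than the gauge boson, apart from a discrete set of ghost masses for which we draw no conclusion. We have not settled its stability at other parameters, in particular for the imaginary monopole. Uniqueness at $z\ne0$ and existence at higher charge also remain open.
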